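\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\GF{{\rm GF}}
\def\PG{{\rm PG}}
\def\tr{{\rm tr}}

\begin{document}

\title{Relative ovoids of elliptic quadrics, ellipses and flocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cP$ be one of the polar spaces $\cQ^-(2n+1,q)$, $\cW(2n-1,q)$, $\cH(2n,q)$, $n\ge2$, and let $\Sigma$ be a proper subspace meeting $\cP$. A {\em relative ovoid} with respect to $\Sigma$ is a subset of $\cP\setminus\Sigma$ containing a fixed proportion of $g\setminus\Sigma$ for every generator $g$. We prove that a nonsingular section, of any codimension, admits a proper relative ovoid if and only if it is a parabolic hyperplane section of $\cQ^-(2n+1,q)$ with $n$ and $q$ even. In that case we solve the underlying linear system explicitly and obtain at least $2^{(q^n-1)/(q+1)}$ relative hemisystems. The number of inequivalent ones is thus doubly exponential in $n$. We also decide the existence of relative hemisystems of $\cQ^-(2n+1,q)$ whenever $\Sigma^\perp\subseteq\Sigma$, and show that every nonlinear flock of a quadratic cone in even characteristic yields relative hemisystems of $\cQ^-(5,q)$ outside the known infinite families.
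\end{abstract}

\section{Introduction}

Relative hemisystems were defined by Penttila and Williford \cite{PW}, who used them to build $Q$--polynomial association schemes. In dual terms, they are the subsets of $\cQ^-(5,q)\setminus\cQ(4,q)$, $q$ even, having $q/2$ points on each line of $\cQ^-(5,q)$ that does not lie in $\cQ(4,q)$. Two more infinite families were found by Cossidente \cite{C1}, \cite{C2}, and a further example with $q=8$ appears in \cite{CP1}. Cossidente's families arise from that of \cite{PW} by exchanging orbits of a subgroup; a uniform treatment is given in \cite{BLS}. Bamberg and Lee \cite{BL} proved that $q/2$ cannot be replaced by any other nontrivial constant.

Cossidente and Pavese \cite{CP} took the subject to higher rank. They call a subset of $\cQ^-(2n+1,q)\setminus\cQ(2n,q)$ a {\em relative $m$--ovoid} if it has $m$ points on each generator not lying in $\cQ(2n,q)$. Their main theorem says that $0<m<q^{n-1}$ is possible only for $q$ even and $m=q^{n-1}/2$. For $q$ even and $n\ge4$ even they construct one example, invariant under ${\rm PSp}(n,q^2)$. We know of no other example with $n>2$ in the literature.

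Here both results of \cite{CP} are strengthened. In Section \ref{sections} the hyperplane is replaced by a nonsingular section of arbitrary codimension, and $\cW(2n-1,q)$ and $\cH(2n,q)$ are treated along with $\cQ^-(2n+1,q)$. It turns out that the relative hemisystems considered in \cite{CP} are the only proper relative ovoids in this whole range.

In Section \ref{hemi} we give an orthogonal basis for the linear system that defines relative hemisystems. It is indexed by the plane ellipses of $\GF(q)^n$ centred at the origin, and every partition of $\GF(q)^n\setminus\{0\}$ into such ellipses gives relative hemisystems. For $n$ and $q$ even, their number $H(n,q)$ satisfies
$$\frac{q^n-1}{q+1}\le\log_2H(n,q)\le\frac{(q^n-1)(q^n-q)}{2(q+1)},$$
and for fixed $q$ at least $q^{(1-o(1))nq^n/(q^2-1)}$ of them are pairwise inequivalent. The basis also shows that there are none for odd $n$. We include this for completeness only, since it follows quickly from a congruence of Gavrilyuk, Metsch and Pavese \cite{GMP} as well.

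Section \ref{appl} has two applications. We determine all subspaces $\Sigma\supseteq\Sigma^\perp$ with respect to which $\cQ^-(2n+1,q)$ has a relative hemisystem; here odd ranks do occur. Then we attach relative hemisystems of $\cQ^-(5,q)$, $q$ even, to every flock of a quadratic cone, and recover the flock from the hemisystem. For odd $q$, a link between flocks and ordinary hemisystems was found in \cite{BGR}.

All dimensions are vector space dimensions, $n\ge 2$, and $q$ is a power of the prime $p$.

\section{Relative ovoids with respect to a nonsingular section}\label{sections}

Let $\cP$ be $\cQ^-(2n+1,q)$, $\cW(2n-1,q)$ or $\cH(2n,q)$, with $q$ a square in the last case. Put $\theta=q^n$, $q^{n-1}$ or $q^{n-1/2}$, respectively, and let $\perp$ be the polarity of $\cP$. Let $\Sigma$ be a proper subspace of the ambient space with $\Sigma\cap\cP\ne\emptyset$. We call $\Sigma$ {\em nonsingular} if $\Sigma\cap\Sigma^\perp$ contains no point of $\cP$.

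\begin{defin}
A set $\cR\subseteq\cP\setminus\Sigma$ is a relative ovoid of density $\rho$ with respect to $\Sigma$ if $|\cR\cap g|=\rho\,|g\setminus\Sigma|$ for every generator $g$ of $\cP$. It is proper if $0<\rho<1$, and it is a relative hemisystem if $\rho=1/2$.
\end{defin}

For a hyperplane $\Sigma$ this is a relative $m$--ovoid with $m=\rho q^{n-1}$.

If $f$ is a real function on points and $S$ is a set of points, write $f(S)=\sum_{P\in S}f(P)$. Functions are extended by zero outside their domain, and $\chi_S$ is the characteristic function of $S$. A function $f$ on $\cP$ is {\em balanced} if $f(g)=0$ for every generator $g$. Thus $\cR$ is a relative ovoid of density $\rho$ exactly when $\chi_\cR-\rho\chi_{\cP\setminus\Sigma}$ is balanced. In particular, relative hemisystems correspond to balanced functions $f:\cP\setminus\Sigma\to\{\pm1\}$, via $\cR=f^{-1}(1)$.

The next lemma is a weighted form of known facts, see \cite{BKLP} and \cite[Lemma 2.1]{GMP}.

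\begin{lemma}\label{perp}
Let $f$ be a real function on $\cP$.
\begin{enumerate}
\item[a)] If $f(P^\perp)=-\theta f(P)$ whenever $f(P)\neq0$, then $f$ is balanced.
\item[b)] If $f$ is balanced, then $f(\cP)=0$, and $q^{d-1}f(\Pi^\perp)=-\theta f(\Pi)$ for every subspace $\Pi$ of dimension $d\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a line of $\cP$ lies on $\gamma$ generators, then a point $P\in\cP$ lies on $\gamma(\theta+1)$ generators. Hence
\begin{equation}\label{star}
\sum_{g\ni P}f(g)=\gamma\bigl(f(P^\perp)+\theta f(P)\bigr).
\end{equation}

$a)$ Multiplying (\ref{star}) by $f(P)$ and summing over $P$ gives $\sum_g f(g)^2=0$.

$b)$ Summing over all generators gives $f(\cP)=0$. By (\ref{star}), $f(P^\perp)=-\theta f(P)$ for $P\in\cP$. This also holds for $P\notin\cP$. Indeed, $P^\perp\cap\cP$ is then a $\cQ(2n,q)$ or an $\cH(2n-1,q)$, which has rank $n$, and summing over its generators gives $f(P^\perp)=0$. Finally,
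$$-\theta f(\Pi)=\sum_{P\in\Pi}f(P^\perp)=\frac{q^{d-1}-1}{q-1}f(\cP)+q^{d-1}f(\Pi^\perp).\qedhere$$
\end{proof}

\begin{lemma}\label{den}
Let $\cR$ be a proper relative ovoid of density $\rho$ with respect to $\Sigma$.
\begin{enumerate}
\item[a)] The denominator of $\rho$ is a power of $p$.
\item[b)] If $\Pi\supseteq\Sigma^\perp$ is a subspace, then $\rho\,|(\Pi\cap\cP)\setminus\Sigma|$ is an integer. Consequently $p$ divides $|(\Pi\cap\cP)\setminus\Sigma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
$a)$ Suppose that $\dim(g\cap\Sigma)$ is the same for all generators $g$. Then $f=\chi_{\Sigma\cap\cP}-c\chi_\cP$ is balanced for some $c>0$. Choose a hyperplane $P^\perp\supseteq\Sigma$. By Lemma \ref{perp},
$$0<c\,|\cP\setminus P^\perp|=f(P^\perp)=-\theta f(P)\le c\,\theta .$$
So $P\in\cP$. But then $|\cP\setminus P^\perp|=q^n\theta$, a contradiction.

The dual polar graph is connected, and $\dim(g\cap\Sigma)$ changes by at most one along an edge. Hence there are generators $g,g'$ meeting $\Sigma$ in dimensions $j$ and $j+1$, for some $j$. Then $\rho q^j=|\cR\cap g|-|\cR\cap g'|$ is an integer.

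$b)$ The balanced function $\chi_\cR-\rho\chi_{\cP\setminus\Sigma}$ vanishes on $\Pi^\perp\subseteq\Sigma$, so its sum over $\Pi$ is zero by Lemma \ref{perp}.
\end{proof}

\begin{theorem}\label{main}
Let $\Sigma$ be nonsingular and let $\cR$ be a proper relative ovoid of $\cP$ with respect to $\Sigma$. Then $\cP=\cQ^-(2n+1,q)$, $\Sigma$ is a hyperplane, $q$ is even and $\cR$ is a relative hemisystem.
\end{theorem}
\begin{proof}
Put $k=1$, $2$ or $3$ according as $\cP$ is symplectic, Hermitian or elliptic. Every subspace $\Pi$ with $\dim\Pi\ge k$ satisfies $|\Pi\cap\cP|\equiv1\pmod p$. This is clear in the symplectic case. Otherwise it follows from the Chevalley--Warning theorem, a Hermitian form being viewed as a quadratic form over $\GF(\sqrt q)$. By Lemma \ref{den} $b)$, there is therefore no subspace $\Pi$ with
\begin{equation}\label{forbidden}
\Pi\supseteq\Sigma^\perp,\qquad\dim\Pi\ge k,\qquad\Pi\cap\Sigma\cap\cP=\emptyset .
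\end{equation}
Let $d=\dim\Sigma^\perp$. Taking $\Pi=\Sigma^\perp$ shows that $d<k$, so $\cP$ is not symplectic.

Suppose that $d=k-1$. Then $\Sigma\cap\Sigma^\perp=0$. This needs an argument only for quadrics with $q$ even. There the alternative is $\Sigma^\perp\subseteq\Sigma$, in which case the quadratic form is a square on the line $\Sigma^\perp$ and vanishes at one of its points, contrary to nonsingularity. Now choose a point $S\in\Sigma\setminus\cP$. The subspace $\Pi=\langle\Sigma^\perp,S\rangle$ meets $\Sigma$ only in $S$, and so satisfies (\ref{forbidden}), a contradiction.

Hence $\cP$ is elliptic and $\Sigma^\perp$ is a point $N\notin\cP$. Let $P\in\cP\setminus\Sigma$. Since $N\notin P^\perp$, the line $NP$ is secant. It is not tangent at its second point of $\cP$ either, so that point is also outside $\Sigma=N^\perp$. By Lemma \ref{den}, $2\rho$ is an integer, whence $\rho=1/2$ and $p=2$.
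\end{proof}

\begin{remark}
{\rm The case of a hyperplane section of an elliptic quadric is the main theorem of \cite{CP}, where it is also observed that the statement fails for hyperbolic quadrics. Theorem \ref{cones} will show that nonsingularity cannot be dropped.}
\end{remark}

\section{Relative hemisystems of $\cQ^-(2n+1,q)$}\label{hemi}

In this section $q$ is even. Let $\tr$ be the absolute trace of $\GF(q)$ and put $\psi(a)=(-1)^{\tr(a)}$, so that $\psi(a^2)=\psi(a)$. Fix $\delta\in\GF(q)$ with $\tr(\delta)=1$ and $\omega\in\GF(q^2)$ with $\omega^2+\omega=\delta$. Then $\omega^q=\omega+1$. Let $C=\{u\in\GF(q^2): u^{q+1}=1\}$, and note that $\GF(q^2)^*=\GF(q)^*\times C$.

We take $\cQ^-(2n+1,q)$ with equation
$$x\cdot y+t^2+tz+\delta z^2=0,\qquad x,y\in\GF(q)^n,\quad t,z\in\GF(q).$$
Its polar form is $x\cdot y'+x'\cdot y+tz'+t'z$. Let $\Sigma$ be the hyperplane $z=0$, let $\cQ$ be the parabolic quadric in $\Sigma$, and let $N=\Sigma^\perp=(0,0,1,0)$. Setting $z=1$ identifies $\cQ^-(2n+1,q)\setminus\cQ$ with
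$$\cX=\{(x,y,t): x\cdot y=t^2+t+\delta\}.$$
A pair $(x,y)$ occurs in $\cX$ if and only if $\psi(x\cdot y)=-1$, and then it occurs twice. The two points are interchanged by $\tau:t\mapsto t+1$, and their join contains $N$. A function $f$ on $\cX$ is {\em odd} if $f(P^\tau)=-f(P)$ for all $P$. For $x\neq0$, the {\em fibre} $\cX_x$ consists of the $q^n$ points of $\cX$ with first component $x$. The fibres partition $\cX$.

Let $\iota:\GF(q^2)\to\GF(q)^n$ be $\GF(q)$--linear. For $u\in C$ put $\iota_u(\xi)=\iota(u\xi)$, and put $\bar\iota(\xi)=\iota(\xi^q)$. Define functions on $\cX$ by
$$e_\iota(x,y,t)=\begin{cases}\psi\bigl(\iota(\omega)\cdot y+\delta t^2\bigr)&\text{if }x=\iota(1),\\0&\text{otherwise,}\end{cases}\qquad\qquad f_\iota=\sum_{u\in C}e_{\iota_u}.$$
They are odd, because $\psi(\delta)=-1$. Since $\bar\iota(\omega)=\iota(\omega)+\iota(1)$ and $\psi(x\cdot y)=-1$ on $\cX$, we have $e_{\bar\iota}=-e_\iota$. Hence
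\begin{equation}\label{sym}
f_{\iota_u}=f_\iota,\qquad f_{\bar\iota}=-f_\iota .
\end{equation}
We use the standard inner product of functions on $\cX$.

\begin{lemma}\label{char}
\begin{enumerate}
\item[a)] Choose one map from each pair $\{\iota,\bar\iota\}$ with $\iota(1)\ne0$. The corresponding $e_\iota$ form an orthogonal basis of the space of odd functions, and $\langle e_\iota,e_\iota\rangle=q^n$.
\item[b)] If $\iota(1)\ne0$ and $P\in\cX$, then $e_\iota(P^\perp)=q^{n-1}\bigl(e_\iota(P)-f_\iota(P)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=\iota(1)$ and $w=\iota(\omega)$.

$a)$ Functions supported on different fibres are orthogonal. If $\iota'(1)=x$ and $\iota'(\omega)=w'$, then
$$\langle e_\iota,e_{\iota'}\rangle=\sum_{y}\bigl(1-\psi(x\cdot y)\bigr)\,\psi\bigl((w+w')\cdot y\bigr).$$
This is $q^n$ for $w'=w$, $-q^n$ for $w'=w+x$, and $0$ otherwise. The number of pairs is $q^n(q^n-1)/2=|\cX|/2$, as required.

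$b)$ Let $P=(x',y',t')$. Detecting the two conditions $(x,y,t)\in\cX$ and $(x,y,t)\in P^\perp$ by character sums, we get
\begin{multline*}
e_\iota(P^\perp)=q^{-2}\sum_{a,b\in\GF(q)}\sum_{y,t}\psi\bigl(a(x\cdot y+t^2+t+\delta)\\+b(x\cdot y'+x'\cdot y+t+t')+w\cdot y+\delta t^2\bigr).
\end{multline*}
The sum over $t$ vanishes unless $b^2=a^2+a+\delta$, and the sum over $y$ vanishes unless $bx'=w+ax$. The first condition says that $b^2=(\omega+a)^{q+1}$. Its solutions $(a,b)$ correspond bijectively to the elements $u=(\omega+a)/b$ of $C\setminus\{1\}$, and the second condition then reads $x'=\iota(u)$. A pair $(a,b)$ satisfying both conditions contributes
$$q^{n-1}\psi(a\delta+b\,x\cdot y'+bt').$$
On the other hand, $u\omega=(a+1)u+b$. So if $x'=\iota(u)$, then $\iota_u(\omega)=(a+1)x'+bx$, and
\begin{align*}
e_{\iota_u}(P)&=\psi\bigl((a+1)(t'^2+t'+\delta)+b\,x\cdot y'+\delta t'^2\bigr)\\
&=\psi\bigl((a^2+a+\delta)t'^2+(a+1)\delta+b\,x\cdot y'\bigr)\\
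&=-\psi(a\delta+b\,x\cdot y'+bt').
\end{align*}
Therefore $e_\iota(P^\perp)=-q^{n-1}\sum_{u\in C\setminus\{1\}}e_{\iota_u}(P)$.
\end{proof}

An {\em ellipse} is a set $\iota(C)$ with $\iota$ injective. Equivalently, it is a set $\{x\in U:\kappa(x)=1\}$, where $U$ is a $2$--dimensional subspace of $\GF(q)^n$ and $\kappa$ is an anisotropic quadratic form on $U$. It has exactly one vector in each $1$--dimensional subspace of $U$, and so it determines $\kappa$. The isometries of the form $\xi^{q+1}$ are the maps $\xi\mapsto u\xi$ and $\xi\mapsto u\xi^q$, $u\in C$. Hence each ellipse comes from $2(q+1)$ maps $\iota$, and the number of ellipses is
$$D=\frac{(q^n-1)(q^n-q)}{2(q+1)}.$$
By (\ref{sym}), an ellipse $E=\iota(C)$ determines $f_\iota$ up to sign. We fix one of the two functions and call it $f_E$. It takes values $\pm1$ on the fibres $\cX_x$, $x\in E$, and vanishes elsewhere.

\begin{theorem}\label{basis}
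The $D$ functions $f_E$ form an orthogonal basis of the space of balanced functions on $\cQ^-(2n+1,q)$ that vanish on $\cQ$.
\end{theorem}
\begin{proof}
Let $\iota$ be injective and $P\in\cX$. Summing Lemma \ref{char} $b)$ over the maps $\iota_u$ gives $f_\iota(P^\perp)=-q^nf_\iota(P)$. So $f_\iota$ is balanced by Lemma \ref{perp} $a)$. Distinct ellipses involve disjoint sets of the basis vectors of Lemma \ref{char} $a)$, so the $f_E$ are orthogonal.

Conversely, let $f$ be balanced and zero on $\cQ$. Lemma \ref{perp} $b)$, applied to the lines through $N$, shows that $f$ is odd. Write $f=\sum c_\iota e_\iota$. As $f(P^\perp)=-q^nf(P)$, Lemma \ref{char} $b)$ yields $(q+1)f=\sum c_\iota f_\iota$. It remains to see that $f_\iota=0$ when $\iota$ is not injective. The kernel of such a map contains some $u\in C$, and after replacing $\iota$ by $\iota_u$ we have $\iota(1)=0$. Then $\bar\iota=\iota$, and $f_\iota=0$ by (\ref{sym}).
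\end{proof}

\begin{cor}\label{part}
Let $\mathcal E$ be a partition of $\GF(q)^n\setminus\{0\}$ into ellipses. For each of the $2^{(q^n-1)/(q+1)}$ choices of signs, $\sum_{E\in\mathcal E}\pm f_E$ defines a relative hemisystem with respect to $\cQ$. The hemisystem determines both the partition and the signs.
\end{cor}
\begin{proof}
The sum is balanced and takes values $\pm1$ on $\cX$, and the functions $f_E$ are linearly independent.
\end{proof}

Let $G$ be the collineation group stabilizing $\cQ^-(2n+1,q)$ and $\cQ$. Its projectivities form a group $2\times{\rm Sp}(2n,q)$ of index $\log_2q$, so $|G|<q^{2n^2+n+1}$. The generators missing a relative hemisystem are those of $\cQ$, so any equivalence between two relative hemisystems lies in $G$. Let $H(n,q)$ be the number of relative hemisystems with respect to $\cQ$, and let $s(n,q)$ be the number of line spreads of $\PG(n-1,q)$. Recall that $s(n,q)\ge1$ for even $n$.

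\begin{theorem}\label{count}
If $n$ is odd, then $H(n,q)=0$. If $n$ is even, then
$$2^{\frac{q^n-1}{q+1}}\ \le\ s(n,q)\,\bigl(2^{q-2}q(q-1)\bigr)^{\frac{q^n-1}{q^2-1}}\ \le\ H(n,q)\ \le\ 2^D,$$
and there are at least $H(n,q)/q^{2n^2+n+1}$ equivalence classes.
\end{theorem}
\begin{proof}
Let $f=\sum c_Ef_E$ take values $\pm1$ on $\cX$. If $E=\iota(C)$, then $q^nc_E=\pm\langle f,e_\iota\rangle$ is an integer. Computing $\langle f,f\rangle$ gives
$$q^{2n}(q^n-1)=(q+1)\sum_E(q^nc_E)^2 .$$
So $q+1$ divides $q^n-1$, and $n$ is even.

Now let $n$ be even. A $2$--dimensional subspace $U$ contains $q(q-1)^2/2$ ellipses. They fall into $q(q-1)/2$ classes $\{cE:c\in\GF(q)^*\}$, each of which partitions $U\setminus\{0\}$. Choose a line spread, and for each of its $(q^n-1)/(q^2-1)$ members choose a class and $q-1$ signs. Corollary \ref{part} gives the lower bound.

The members of a $D$--dimensional space of functions are determined by their values at $D$ suitable points, which gives the upper bound. The last assertion follows from the bound on $|G|$.
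\end{proof}

Keevash, Sah and Sawhney \cite[Corollary 1.3]{KSS} proved that, for fixed $q$ and even $n\to\infty$,
$$s(n,q)=\left((1+o(1))\,{\rm e}^{-q}\,\frac{q^{n-1}-1}{q-1}\right)^{(q^n-1)/(q^2-1)}.$$
Inserting this in Theorem \ref{count} gives the following.

\begin{cor}
For fixed even $q$ and even $n\to\infty$, the quadric $\cQ^-(2n+1,q)$ has at least $q^{(1-o(1))nq^n/(q^2-1)}$ pairwise inequivalent relative hemisystems with respect to $\cQ$.
\end{cor}

\begin{remark}
{\rm Placing one character on each fibre is in the spirit of McFarland's difference sets \cite{M}. For $q=2$ the ellipses are the lines of $\PG(n-1,2)$, and the basis has the shape of the Goethals--Seidel construction from Steiner systems \cite{GS}; compare the use of parallel classes in \cite{F1}, \cite{F2}. For general $q$ the basis was suggested by the Weil characters of ${\rm Sp}(2n,q)$, the smallest of which has degree $D$, see \cite{GT}.}
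\end{remark}

\begin{remark}
{\rm The two bounds on $\log_2H(n,q)$ are roughly $q^{n-1}$ and $q^{2n-1}$. We have not been able to determine the true exponent.}
\end{remark}

\section{Applications}\label{appl}

We now use the functions $f_E$ as building blocks for singular sections, and then look more closely at Corollary \ref{part} for $n=2$.

\subsection{Relative hemisystems with respect to cones}

For $q$ even, the hyperplane of $\cQ$ contains its polar point. The next theorem treats every subspace containing its polar space.

\begin{theorem}\label{cones}
Let $q$ be any prime power, and let $\Sigma$ be a subspace of $\PG(2n+1,q)$ of codimension $d\ge1$ with $\Sigma^\perp\subseteq\Sigma$. Then $\cQ^-(2n+1,q)$ has a relative hemisystem with respect to $\Sigma$ if and only if $q$ is even, $d\le n-1$, and either
\begin{enumerate}
\item[a)] $\Sigma^\perp$ is totally singular and $d$ is even, or
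\item[b)] $\Sigma^\perp$ is not totally singular, $d$ is odd and $n$ is even.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{den} $a)$ we may assume that $q$ is even. Write $\cP=\cQ^-(2n+1,q)$ and use the coordinates of Section \ref{hemi}. On $\Sigma^\perp$ the quadratic form is the square of a linear form. By Witt's theorem we may take $\Sigma$ to be
$$x_1=\dots=x_d=0\qquad\text{or}\qquad x_1=\dots=x_{d-1}=z=0,$$
according as $\Sigma^\perp$ is totally singular or not. Put $\varepsilon=0$ in the first case and $\varepsilon=1$ in the second.

Suppose that $f:\cP\setminus\Sigma\to\{\pm1\}$ is balanced. If $d\ge n$, then the generator $\{(x,(0,\dots,0,\delta x_n),0,x_n)\}$ is disjoint from $\Sigma$. This is impossible, since it has an odd number of points. So $d\le n-1$.

Let $\mu:\cP\to\mathbb Z$ satisfy $\mu(P^\perp)+q^n\mu(P)=m(q^n+1)$ for all $P\in\cP$, where $m$ is a positive integer. By \cite[Corollary 2.4]{GMP}, the residue of $\sum_P\mu(P)^2$ modulo $q+1$ depends only on $q$, $n$ and $m$. By Lemma \ref{perp}, this applies to $\chi_\cP$ and to $\chi_\cP+f$, both with $m=(q^n-1)/(q-1)$. As $f(\cP)=0$, it follows that $q+1$ divides $\sum_Pf(P)^2=|\cP\setminus\Sigma|$.

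Every point of $\cP\setminus\Sigma$ has $x\ne0$, and each point $(x,z)$ of $\PG(n,q)$ with $x\ne0$ is the projection of $q^n$ points of $\cP$. Hence
$$|\cP\setminus\Sigma|=q^n\,(q^n+q^{n-1}+\dots+q^{n+1-d}-\varepsilon).$$
Modulo $q+1$, the second factor is $-\varepsilon$ for even $d$ and $(-1)^n-\varepsilon$ for odd $d$. Since $q+1\ge3$, one of $a)$, $b)$ holds.

For the converse, call a subset of $\cP$ a {\em block} if it is the image of the support of some $f_E$ under an isometry. Every block carries a balanced function with values $\pm1$, so it suffices to partition $\cP\setminus\Sigma$ into blocks. For $l\in\GF(q)^n$, the map
$$(x,y,t,z)\mapsto\bigl(x,\ y+(t+\delta\,l\cdot x)\,l,\ t,\ z+l\cdot x\bigr)$$
is an isometry. So for every ellipse $E$ the set
\begin{equation}\label{block}
\{(x,y,t,z)\in\cP: x\in E,\ z=1+l\cdot x\}
\end{equation}
is a block.

For $1\le i\le d/2$, let $\cY_i$ consist of the points of $\cP$ with $x_1=\dots=x_{2i-2}=0$ and $(x_{2i-1},x_{2i})\ne(0,0)$. Identify the pairs $(x_{2i-1},x_{2i})$ linearly with $\GF(q^2)$. Each point of $\cY_i$ has a unique coordinate vector for which this pair is an element $u\in C$. Likewise identify the vectors $v=(x_{2i+1},\dots,x_n,z)$ with $\GF(q^k)$, where $k=n+1-2i\ge2$. Put $v_0=(0,\dots,0,1)$ and choose a $\GF(q)$--linear injection $\eta:\GF(q^2)\to\GF(q^k)$. The conditions
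$$v=a\,\eta(u)+v_0,\qquad a\in\GF(q^k),$$
partition $\cY_i$, and each part has the form (\ref{block}).

In case $a)$ the sets $\cY_i$ partition $\cP\setminus\Sigma$. In case $b)$ the remaining points form the fibres $\cX_x$ with $x_1=\dots=x_{d-1}=0$. These $x$ are the nonzero vectors of a space of even dimension $n-d+1$, and they can be partitioned into ellipses as in Theorem \ref{count}.
\end{proof}

\begin{remark}
{\rm Theorems \ref{main}, \ref{count} and \ref{cones} do not decide the existence of relative hemisystems of $\cQ^-(2n+1,q)$, $q$ even, when $\Sigma$ is singular but does not contain $\Sigma^\perp$. We leave this case open.}
\end{remark}

\subsection{Relative hemisystems of $\cQ^-(5,q)$ from flocks}

We return to the notation of Section \ref{hemi}, with $n=2$. A {\em flock} of a quadratic cone of $\PG(3,q)$ is a partition of the cone minus its vertex into $q$ conics. It is {\em linear} if their planes share a line. Nonlinear flocks exist for every even $q\ge8$, see \cite{T}, \cite{CPPR}.

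We use the standard description of flocks by quadratic forms \cite{T}. Write the points of the cone as $(x_1^2,x_1x_2,x_2^2,s)$. A plane missing the vertex has equation $s=\kappa(x)$, with $\kappa$ a quadratic form. Two such sections are disjoint exactly when the difference of the forms is anisotropic. We may assume that one plane of the flock is $s=0$. The other forms $\kappa_1,\dots,\kappa_{q-1}$ then take distinct nonzero values at every $x\neq0$. This is equivalent to saying that the ellipses $\kappa_i(x)=1$ partition $\GF(q)^2\setminus\{0\}$. The flock is linear if and only if the $\kappa_i$ are proportional.

By Corollary \ref{part}, every flock thus gives $2^{q-1}$ relative hemisystems. To distinguish them we need an intrinsic description. Call a relative hemisystem $\cR$ {\em flat} along a line $M$ of $\cQ$ if, for every $P\in\cX$, the set $\cR\cap\langle M,N,P\rangle$ is a coset of a $\GF(2)$--subspace in the affine space $\PG(5,q)\setminus\Sigma$. This notion is preserved by $G$. Let $L$ be the line $x=0$, $t=z=0$.

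\begin{lemma}\label{flat}
The relative hemisystems that are flat along $L$ are those of Corollary \ref{part}. An element of $G$ fixing $L$ acts semilinearly on the vectors $x$, and it carries the partition of such a hemisystem to the partition of its image.
\end{lemma}
\begin{proof}
The sets $\cX\cap\langle L,N,P\rangle$ are the fibres. A fibre $\cX_x$ is an affine space over $\GF(2)$ with $q^n$ points. Exactly $q^n$ of its hyperplanes are moved by $\tau$, and these are the $q^n$ distinct sets $e_\iota^{-1}(1)$ with $\iota(1)=x$. Since the function $f$ of $\cR$ is odd, $\cR$ is flat along $L$ if and only if $f$ agrees on each fibre with some $e_\iota$. In the expansion $f=\sum c_Ef_E$, this means that each $x\ne0$ lies on exactly one ellipse with $c_E\ne0$, and that $c_E=\pm1$ for this ellipse.

An element of $G$ fixing $L$ fixes the subspaces $L^\perp:x=0$ and $\Sigma:z=0$, so it permutes the fibres by a semilinear map of $x$. By Theorem \ref{basis}, the ellipses of the partition are the minimal nonempty sets $A$ of nonzero vectors for which the restriction of $f$ to $\bigcup_{x\in A}\cX_x$ is balanced. This gives the last assertion.
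\end{proof}

As $G$ is transitive on the lines of $\cQ$, a relative hemisystem together with a line along which it is flat determines a flock up to equivalence.

\begin{lemma}\label{unique}
If $\cR$ arises from a nonlinear flock, then $L$ is the only line along which $\cR$ is flat.
\end{lemma}
\begin{proof}
Here $q\ge4$. Suppose that $\cR$ is also flat along $M\ne L$. The stabilizer of $L$ in $G$ is transitive on the other lines of $\cQ$ meeting $L$, and on those skew to $L$. By Lemma \ref{flat} we may therefore choose $M$ freely in each of these two classes.

Absorbing signs by (\ref{sym}), write the function of $\cR$ as $f=\sum f_\iota$, where the ellipses $\iota(C)$ form a partition. Define $\pi=(\pi_1,\pi_2)$ on the nonzero vectors by $\pi(\iota(u))=\iota(u\omega)$, $u\in C$. Then
$$f(x,y,t)=\psi\bigl(\pi(x)\cdot y+\delta t^2\bigr).$$
Put $T(\xi)=\xi+\xi^q$.

{\em Case 1: $M$ meets $L$.} Take $M:x_1=y_2=t=z=0$. Fix $c\ne0$ and two vectors $x,x'$ with first coordinate $c$. By flatness on the subspace $x_1=cz$, $y_2=0$, the product
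$$f(x,(y_1,0),t)\,f(x',(y_1,0),t)=\psi\bigl((\pi_1(x)+\pi_1(x'))y_1\bigr)$$
is constant on $\{y_1:\psi(cy_1)=-1\}$. So $\pi_1(x)+\pi_1(x')\in\{0,c\}$, and the norm of $\pi_1(x)+\omega^qc$ depends only on $c$.

For an ellipse $\iota(C)$ of the partition, write the first coordinate of $\iota(\xi)$ as $T(\gamma\xi)$, and put $\nu=\gamma^{q+1}\ne0$. If $x=\iota(u)$, then $\pi_1(x)+\omega^qx_1=\gamma u$. Hence all ellipses of the partition that meet the line $x_1=c$ have the same $\nu$. An ellipse meets this line if and only if some element of $\GF(q^2)$ has trace $c$ and norm $\nu$, that is, if and only if $\tr(\nu/c^2)=1$.

Any two nonzero $\GF(2)$--linear functionals take the value $1$ at a common argument. So all ellipses of the partition have the same $\nu$. Since $q\ge4$, there is $c\ne0$ with $\tr(\nu/c^2)=0$. The line $x_1=c$ is then not covered, a contradiction.

{\em Case 2: $M$ is skew to $L$.} Take $M:y=0$, $t=z=0$. Interchanging $x$ and $y$, we get a second partition, into ellipses $\iota'(C)$, and a map $\pi'$ with $f=\psi(x\cdot\pi'(y)+\delta t^2)$. Thus
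\begin{equation}\label{both}
\psi\bigl(\pi(x)\cdot y+x\cdot\pi'(y)\bigr)=1\quad\text{whenever}\quad\psi(x\cdot y)=-1 .
\end{equation}
Fix $\iota$ and $\iota'$. There are $\alpha,\beta\in\GF(q^2)$ with $\iota(\xi)\cdot\iota'(\zeta)=T(\alpha\xi\zeta+\beta\xi\zeta^q)$ for all $\xi,\zeta$. For $x=\iota(u)$ and $y=\iota'(v)$, with $u,v\in C$, we find
$$x\cdot y=T(\alpha uv)+T(\beta u/v),\qquad\pi(x)\cdot y+x\cdot\pi'(y)=T(\beta u/v).$$
As $|C|$ is odd, $(uv,u/v)$ ranges over all of $C\times C$. The elements of $C$ are odd in number and sum to $0$, so $\psi(T(\alpha u_1))=1$ for some $u_1\in C$. The additive span of $C$ is a subfield with more than $q$ elements, hence is $\GF(q^2)$. So if $\beta\ne0$, then $\psi(T(\beta u_2))=-1$ for some $u_2\in C$, and the choice $(uv,u/v)=(u_1,u_2)$ contradicts (\ref{both}).

Therefore $\beta=0$ for all $\iota,\iota'$, and $\pi(x)\cdot y=x\cdot\pi'(y)$ for all nonzero $x,y$. So $\pi$ is linear, and $\pi(\iota(\xi))=\iota(\omega\xi)$ for all $\xi$. Any two maps $\iota$ of the first partition thus differ by a linear map commuting with $\omega$, that is, by a multiplication in $\GF(q^2)$. Their quadratic forms are proportional and the flock is linear, a contradiction.
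\end{proof}

\begin{theorem}\label{flocks}
Let $q$ be even. Every flock of a quadratic cone of $\PG(3,q)$ gives $2^{q-1}$ relative hemisystems of $\cQ^-(5,q)$, and hemisystems given by inequivalent flocks are inequivalent. A hemisystem given by a nonlinear flock is not invariant under any cyclic group of projectivities in $G$ of order $q+1$.
\end{theorem}
\begin{proof}
Of two inequivalent flocks at least one is nonlinear. By Lemma \ref{unique}, an equivalence between their hemisystems would fix $L$. By Lemma \ref{flat}, it would induce a semilinear map between the partitions, and hence an equivalence of the flocks.

Let $\cR$ come from a nonlinear flock, and let $Z\le G$ be a cyclic group of projectivities of order $q+1$ fixing $\cR$. Then $Z$ fixes $L$. The projectivities in $G$ fixing $L$ form a group $2\times(q^3\!:\!{\rm GL}(2,q))$, which acts on the vectors $x$ with a $2$--group as kernel. So we may regard $Z$ as a subgroup of ${\rm GL}(2,q)$ permuting the $q-1$ ellipses of the partition.

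As $q-1<|Z|$, each of these ellipses $\iota(C)$ is fixed by a nonidentity element of $Z$. This element has odd order, so it corresponds under $\iota$ to multiplication by some $u\in C\setminus\{1\}$. Since $Z$ centralizes it, $Z$ corresponds to the subgroup $C$ of $\GF(q^2)^*$. The ellipses are therefore the orbits of $Z$, which are scalar multiples of one another. So the flock is linear, a contradiction.
\end{proof}

\begin{remark}
{\rm The families of \cite{PW}, \cite{C1} and \cite{C2} admit, respectively, ${\rm P}\Omega^-(4,q)$, a subgroup ${\rm PSL}(2,q)$ of it, and a subgroup of order $q^2(q+1)$ of a point stabilizer; see \cite[Section 3]{BLS}. Each of these groups contains a cyclic group of projectivities of order $q+1$. Hence no relative hemisystem given by a nonlinear flock belongs to these families. Theorem \ref{flocks} also shows that a classification of the relative hemisystems of $\cQ^-(5,q)$ would contain a classification of the flocks of the quadratic cone in even characteristic.}
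\end{remark}

\end{document}
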